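\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{General tax structures and the L\'evy insurance risk model\\
with two-sided jumps: sharp exit inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kyprianou and Zhou \cite{KZ} solved the two-sided exit problem for a spectrally
negative L\'evy risk process which pays loss-carry-forward tax at a
level-dependent rate. We remove the restriction on the jumps. For every L\'evy
process with non-monotone paths and every tax structure, the exit transform lies
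between two expressions of the same exponential form as theirs, and the two
coincide when there are no positive jumps. The lower bound carries a factor
which does not depend on the tax. This factor is needed in general, but can be
omitted when the upward L\'evy tail is log-convex. We also find, for each tax
structure, the smallest power of the untaxed exit transform which bounds the
taxed one from below for all L\'evy processes. For a constant rate $\gamma$ the
exponent is $\lceil 1/(1-\gamma)\rceil$.

\medskip
\noindent\emph{Keywords:} L\'evy insurance risk process, loss-carry-forward tax,
two-sided exit problem, tax identity, overshoot, log-concave majorant, coupling.

\noindent\emph{Mathematics Subject Classification:} Primary 60G51, 91G05;
Secondary 60E15, 60K05.
\end{abstract}

\section{Introduction and main results}

An insurer taxed on a loss-carry-forward basis pays only while its surplus is
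setting new records. Albrecher and Hipp \cite{AH} discovered that, in the
Cram\'er--Lundberg model, tax at a constant rate $\gamma$ raises the survival
probability to the power $1/(1-\gamma)$. This \emph{tax identity} was extended to
spectrally negative L\'evy processes in \cite{ARZ} and to level-dependent rates
in \cite{ABBR}, and Kyprianou and Zhou \cite{KZ} solved the two-sided exit
problem with both features present. Their formula now has versions for rates
outside $[0,1)$ \cite{KO}, for capital injections \cite{AI}, for Markov additive
processes \cite{AACI}, for general draw-down times \cite{LVZ} and for upward
skip-free Markov processes \cite{ALL}.

In all of these works the surplus has no upward jumps, so that exit
probabilities factorise at every intermediate level. Upward jumps destroy this
factorisation, and the results which allow them are of a more special kind. The
dual risk model with exponential gains is solved in \cite{ABL}. Griffin \cite{G}
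treats two-sided jumps and adapted tax rates under Cram\'er's condition, in the
limit of large initial capital. Landriault, Li and Zhang \cite{LLZ} characterise
draw-downs of a fixed size, for Markov processes which creep upwards, by an
integral equation. Our purpose is to show that, for arbitrary jumps and at fixed
levels, the formula of \cite{KZ} persists in the form of sharp inequalities.

Throughout, $X=\{X_t:t\ge0\}$ is a real L\'evy process with L\'evy measure $\Pi$
and laws $\bP_x$, $x\in\mathbb{R}$, where $\bP=\bP_0$. Our only standing
assumption is that neither $X$ nor $-X$ is a subordinator. Let
$S_t=\sup_{s\le t}X_s$ and $Y=S-X$. As in \cite{KZ}, a tax structure is a Borel
function $\gamma:[0,\infty)\to[0,1)$ with $\int_0^\infty(1-\gamma(s))ds=\infty$.
Under $\bP_x$, $x>0$, the surplus after tax is
\begin{equation}\label{U}
U_t=X_t-\int_x^{S_t}\gamma(s)\,ds=\bar\gamma(S_t)-Y_t,
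\qquad\text{where}\quad \bar\gamma(s)=x+\int_x^s(1-\gamma(r))\,dr .
\end{equation}
Thus a gain which crosses several levels at once is taxed at the marginal rate
of each. The tax paid equals $\int_0^t\gamma(S_u)dS_u$ if $S$ is continuous or
$\gamma$ is constant. The function $\bar\gamma$ is an increasing homeomorphism of
$[x,\infty)$, and its inverse has density
\[
c(y)=\frac{1}{1-\gamma(\bar\gamma^{-1}(y))}\ge1 .
\]

Write $T_z^+=\inf\{t\ge0:X_t>z\}$ and $T_z^-=\inf\{t\ge0:X_t<z\}$, and let
$\tau_z^+$ and $\tau_z^-$ be the corresponding times for $U$. Fix $0<x<a$ and
$q\ge0$. We take $\inf\emptyset=\infty$, and $e^{-q\infty}=0$ even when $q=0$.
The taxed and untaxed exit transforms are
\[
\phi_\gamma=\phi_\gamma(x,a)=\bE_x\big[e^{-q\tau_a^+};\,\tau_a^+<\tau_0^-\big]
\qquad\text{and}\qquad
w(y)=\bE_y\big[e^{-qT_a^+};\,T_a^+<T_0^-\big].
\]
Theorem 1.1 of \cite{KZ} states that if $X$ is spectrally negative, with
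$q$-scale function $W^{(q)}$, then
\begin{equation}\label{KZ}
\phi_\gamma=\exp\left\{-\int_x^a
\frac{W^{(q)\prime}(y)}{W^{(q)}(y)\,(1-\gamma(\bar\gamma^{-1}(y)))}\,dy\right\}.
\end{equation}

For general $X$ two functions take the place of $W^{(q)\prime}/W^{(q)}$, and
neither involves the tax. The function $w$ is non-decreasing, is positive on
$(0,\infty)$ by Lemma \ref{L:basic} below, and equals $1$ on $(a,\infty)$. Let
$\cW$ be its smallest continuous log-concave majorant on $[x,\infty)$. That is,
$\log\cW$ is the infimum of the affine functions lying above $\log w$ on
$[x,\infty)$. Using left derivatives, put
\[
\lambda(y)=\cW'(y)/\cW(y),\qquad y>x .
\]
Then $\lambda$ is non-negative and non-increasing, and $\cW=1$ on $[a,\infty)$.
Since $y\mapsto w(y+)$ is upper semicontinuous, the contact set
$\cC=\{y\ge x:\cW(y)=w(y+)\}$ is closed and contains $x$, and $\log\cW$ is affine
on each interval of its complement. In particular,
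\begin{equation}\label{total}
\exp\left\{-\int_x^a\lambda(y)\,dy\right\}=\cW(x)=w(x+)\ge w(x).
\end{equation}
Let $\ell(y)$ be the greatest length of a subinterval of $[x,y]$ which misses
$\cC$, or zero if there is none. It is non-decreasing and $1$-Lipschitz, so by
\eqref{total},
\[
K:=\exp\left\{-\int_x^a\lambda(y)\,d\ell(y)\right\}\in[w(x),1].
\]

For the second function, let $\varsigma_y=\inf\{t\ge0:Y_t>y\}$ and
$G_y(z)=\bE[e^{-qT_z^+};\,T_z^+<\varsigma_y]$ for $y,z>0$. The strong Markov
property gives $G_y(z+z')\ge G_y(z)G_y(z')$, and $G_y>0$ by Lemma \ref{L:basic}.
By Fekete's lemma the following limit exists in $[0,\infty)$ and satisfies the
accompanying bound:
\begin{equation}\label{theta}
\vartheta(y):=-\lim_{z\to\infty}\frac1z\log G_y(z),
\qquad G_y(z)\le e^{-\vartheta(y)z}\quad(z>0).
\end{equation}
The function $\vartheta$ is also non-increasing. Our three results are as
follows.

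\begin{thm}[Two-sided exit problem for arbitrary jumps]\label{T:main}
For every $X$ and every tax structure $\gamma$,
\begin{equation}\label{main}
K\exp\left\{-\int_x^a\frac{\lambda(y)}{1-\gamma(\bar\gamma^{-1}(y))}\,dy\right\}
\le\phi_\gamma\le
\exp\left\{-\int_x^a\frac{\vartheta(y)}{1-\gamma(\bar\gamma^{-1}(y))}\,dy\right\}.
\end{equation}
In particular the lower bound holds with $w(x)$ in place of $K$. The bounds are
sharp in the following sense.
\begin{itemize}
\item[(i)] For every $X$, along constant rates,
$\lim_{\gamma\uparrow1}(1-\gamma)\log\phi_\gamma=-\int_x^a\vartheta(y)\,dy$.
\item[(ii)] If $\kappa<1$, the lower bound with $w(x)^\kappa$ in place of $K$
fails for some $X$ and some constant rate.
\end{itemize}
\end{thm}

\begin{thm}[Log-convex upward tails]\label{T:lc}
Suppose that $\overline\Pi(z)=\Pi(z,\infty)$ is positive and log-convex on
$(0,\infty)$. The drift, the Gaussian part and the downward jumps are arbitrary.
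Then for every tax structure $\gamma$,
\begin{equation}\label{lc}
\phi_\gamma\ge\exp\left\{-\int_x^a
\frac{\cW'(y)}{\cW(y)\,(1-\gamma(\bar\gamma^{-1}(y)))}\,dy\right\},
\end{equation}
with equality if and only if $\gamma=0$ almost everywhere on
$[x,\bar\gamma^{-1}(a)]$. In particular $\phi_\gamma>w(x)^{1/(1-\gamma)}$ for
every constant rate $\gamma\in(0,1)$.
\end{thm}

\begin{thm}[The optimal exponent]\label{T:power}
Let
\[
\gamma^*=\sup_{x<s\le\bar\gamma^{-1}(a)}\frac1{s-x}\int_x^s\gamma(r)\,dr
\]
be the highest average tax rate. If $\gamma^*<1$ and
$m=\lceil 1/(1-\gamma^*)\rceil$, then for every $X$,
\begin{equation}\label{power}
w(x)^m\le\phi_\gamma\le w(x).
\end{equation}
Moreover, let $\xi$ equal $T_a^+$ on $\{T_a^+<T_0^-\}$ and $\infty$ otherwise,
and let $\xi_1,\dots,\xi_m$ be independent with the law of $\xi$ under $\bP_x$.
Then for all $t\ge0$,
\begin{equation}\label{finite}
\bP_x(\tau_a^+\le t,\ \tau_a^+<\tau_0^-)\ge\bP(\xi_1+\dots+\xi_m\le t).
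\end{equation}
For each given $x$, $a$, $q$ and $\gamma$, the exponents $m$ and $1$ in
\eqref{power} are the best that hold for all $X$. If $\gamma^*=1$, no finite
exponent gives a lower bound for all $X$.
\end{thm}

\begin{remark}
Theorem \ref{T:main} contains \eqref{KZ}. If $X$ is spectrally negative, then
$w(y)=W^{(q)}(y)/W^{(q)}(a)$ on $[0,a]$, and $W^{(q)}$ is continuous and
log-concave on $(0,\infty)$; see Chapter 8 of \cite{Kyp}. Hence $\cW=w$, $K=1$
and $\lambda=W^{(q)\prime}/W^{(q)}$ on $(x,a)$. As there is no overshoot,
$G_y(z)=e^{-\vartheta(y)z}$. For $z<y$ the inclusions
$\{T_z^+<T^-_{z-y}\}\subset\{T_z^+<\varsigma_y\}\subset\{T_z^+<T^-_{-y}\}$ give
\[
\frac{W^{(q)}(y-z)}{W^{(q)}(y)}\le e^{-\vartheta(y)z}\le
\frac{W^{(q)}(y)}{W^{(q)}(y+z)} .
\]
Letting $z\downarrow0$ shows that $\vartheta=W^{(q)\prime}/W^{(q)}$ almost
everywhere. Both bounds in \eqref{main} therefore equal the right-hand side of
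\eqref{KZ}.
\end{remark}

\begin{remark}
Let $\gamma\in(0,1)$ be constant. Put $\kappa=1/(1-\gamma)$ under the hypothesis
of Theorem \ref{T:lc}, and $\kappa=\lceil1/(1-\gamma)\rceil$ in general. Taking
$q=0$ and $a\to\infty$ gives the counterpart of the tax identity,
\[
\bP_x(\tau_0^-=\infty)\ge\bP_x(T_0^-=\infty)^\kappa .
\]
For the net present value of tax, the substitution $t=T_s^+$ gives
\[
\bE_x\left[\int_{[0,\tau_0^-)}e^{-qt}\gamma\,dS_t\right]
=\frac{\gamma}{1-\gamma}\int_x^\infty\phi_\gamma(x,a)\,da
\ge\frac{\gamma}{1-\gamma}\int_x^\infty\phi_0(x,a)^\kappa\,da .
\]
For spectrally negative $X$ and $\kappa=1/(1-\gamma)$, both displays hold with
equality and are the formulas of \cite{ARZ}.
\end{remark}

\begin{remark}
Theorem \ref{T:lc} applies whenever the upward jumps have a non-zero completely
monotone density. This includes mixed exponential, stable and tempered stable
jumps. We do not claim that log-convexity is necessary for \eqref{lc}, but a
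non-increasing density is not enough. Indeed, let $\gamma$ be constant with
$c=1/(1-\gamma)$ not an integer, let $m=\lceil c\rceil$, and choose $h>a-x$ with
$(m-1)h<c(a-x)$. Let $X$ be compound Poisson, with jumps uniform on $(0,h)$ at
rate $r$ and jumps of size $-2a$ at rate $1$. Then $\phi_\gamma\le r^m$, whereas
$w(x)\ge\frac{r}{1+q+r}\left(1-\frac{a-x}{h}\right)$. For small $r$ we get
$\phi_\gamma<w(x)^c$, so \eqref{lc} fails.
\end{remark}

\begin{remark}
With upward jumps we obtain bounds for $\phi_\gamma$ and not a formula. The lower
bounds require only the untaxed function $w$. It is known, for example, for
stable processes with $q=0$ \cite{R}, for upward jumps with rational Laplace
transform \cite{F}, and in series form for meromorphic processes \cite{KKP}.
\end{remark}

\begin{remark}
Several ingredients have precedents. The decomposition \eqref{U} is from
\cite{KZ,KO}, and comparison with untaxed exit problems over small increments of
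the supremum is used in \cite{LLZ,ALL}. Log-convex tails are a classical source
of monotonicity in renewal theory; see Brown \cite{B} and Shanthikumar
\cite{Sh}. Lemma \ref{L:level} is a variant of Riesz's rising sun argument. The
coupling behind Theorem \ref{T:power} is modelled on the way in which index
strategies for multi-armed bandits switch between independent arms at ladder
times; see Kaspi and Mandelbaum \cite{KM}.
\end{remark}

\section{Proofs of main results}

We first collect some facts about the paths; background on L\'evy processes can
be found in \cite{Ber}. Put $b=\bar\gamma^{-1}(a)$. If $z\ge X_0$ and
$T_z^+<\infty$, then $X=S\ge z$ at time $T_z^+$. For $h>0$ define
\[
t_0=0,\qquad t_{k+1}=\inf\{t\ge t_k:X_t>X_{t_k}+h\}.
\]
On $\{t_k<\infty\}$ we have
\begin{equation}\label{skeleton}
X_{t_k}=S_{t_k}\ge X_0+kh,\qquad
X_{t_k}\le S_t\le X_{t_k}+h\quad\text{for }t\in[t_k,t_{k+1}).
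\end{equation}

\begin{lemma}\label{L:basic}
\begin{itemize}
\item[(i)] For $h,h'>0$ we have $0<\bP(T_h^+<T_{-h'}^-)<1$. Consequently $0<w<1$
on $(0,a)$, and $G_y>0$.
\item[(ii)] We have $\tau_a^+=T_b^+$, and as $\eps\downarrow0$ the events
\[
A_\eps=\{T_b^+<\infty,\ U_t\ge-\eps\text{ for all }t<T_b^+\}
\]
decrease to $\{\tau_a^+<\tau_0^-\}$. In particular
$\phi_\gamma=\lim_{\eps\downarrow0}\bE_x[e^{-qT_b^+};A_\eps]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose $\bP(T_{-h'}^-<T_h^+)=0$. By \eqref{skeleton} and the strong Markov
property at the times $t_k$, which tend to infinity, $Y$ never exceeds $h+h'$.
Then $X$ is bounded below by a constant, so it is a subordinator, which is
excluded. The same argument for $-X$ gives the other inequality. It follows that
$G_y(z)>0$ for $z\le y/2$, and then for all $z$ by supermultiplicativity.

(ii) By \eqref{U} we have $U_s\le\bar\gamma(S_t)$ for $s\le t$, and
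$U_{s_n}\to\bar\gamma(S_t)$ along times $s_n\le t$ with $X_{s_n}\to S_t$. Hence
$\sup_{s\le t}U_s=\bar\gamma(S_t)$, and so $\tau_a^+=T_b^+$. At this time
$U\ge a>0$. By right continuity, $\tau_a^+<\tau_0^-$ if and only if
$T_b^+<\infty$ and $U\ge0$ on $[0,T_b^+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
\emph{The lower bound.} We may assume that $\int_x^a\lambda(y)c(y)dy<\infty$.
Fix $\eps>0$ and define two increasing homeomorphisms of $[x,\infty)$ by
\[
\rho(y)=\bar\gamma^{-1}(y)+\eps(y-x),\qquad\sigma(y)=\rho(y)+\ell(y).
\]
For $s\ge x$ let $B(s)=\exp\{-\int_s^\infty\lambda(\sigma^{-1}(r))dr\}\le1$. Then
\begin{equation}\label{Bx}
B(x)=\exp\left\{-\int_x^a\lambda\,d\sigma\right\}
=K\,\cW(x)^\eps\exp\left\{-\int_x^a\lambda(y)c(y)\,dy\right\}.
\end{equation}
We shall build a submartingale from $B$.

Take $s\in[x,b]$, and put $y=\rho^{-1}(s)$ and $p=\max(\cC\cap[x,y])$. Then
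$p\le y\le\bar\gamma(s)$ and $y\le\rho^{-1}(b)<a$. We claim that
\begin{equation}\label{ratio}
\frac{B(s+z)}{B(s)}\ge\frac{\cW(p+z)}{\cW(p)},\qquad z\ge0 .
\end{equation}
For $z>0$ let $y'=\max(y,p+z)$. Since $\rho$ has slope at least $1$ and $(p,y]$
misses $\cC$,
\[
\sigma(y')\ge s+(y'-y)+(y-p)\ge s+z .
\]
Hence $\lambda(\sigma^{-1}(s+z))\ge\lambda(y')$. Also $\lambda(y')=\lambda(p+z)$,
because $\lambda$ is constant on $(p,y]$. Integrating in $z$ gives \eqref{ratio}.

Fix $0<h<\min(\eps,a-\rho^{-1}(b))$. Under $\bP$ write $T=T_h^+$ and
$I=\inf_{t<T}X_t$. For $x\le r\le a-h$, the strong Markov property gives
\[
w(r)=\bE\big[e^{-qT}w(r+X_T);\,I\ge-r\big]
\le\bE\big[e^{-qT}\cW(r+X_T);\,I\ge-r\big].
\]
Let $r\downarrow p$. As $p\in\cC$, we obtain
$\cW(p)\le\bE[e^{-qT}\cW(p+X_T);\,I\ge-p]$. With \eqref{ratio} and
$p\le\bar\gamma(s)$ this yields
\begin{equation}\label{sub}
B(s)\le\bE\big[e^{-qT}B(s+X_T);\,I\ge-\bar\gamma(s)\big],\qquad x\le s\le b .
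\end{equation}

Under $\bP_x$, let $N$ be the first $k$ for which $t_k=\infty$ or $X_{t_k}>b$.
It is bounded, by \eqref{skeleton}. Put
\[
E_k=\{X_t-X_{t_j}\ge-\bar\gamma(X_{t_j})\text{ for all }j<k
\text{ and }t\in[t_j,t_{j+1})\}.
\]
By \eqref{sub}, the sequence $e^{-qt_k}B(X_{t_k})\ind_{E_k}$ stopped at $N$ is a
submartingale. Hence $B(x)\le\bE_x[e^{-qt_N};E_N]$. On $E_N\cap\{t_N<\infty\}$ we
have $T_b^+\le t_N$, and for $j<N$ and $t\in[t_j,t_{j+1})$,
\[
U_t=\bar\gamma(S_t)-S_t+X_t\ge\bar\gamma(X_{t_j})-X_{t_j}-h+X_t\ge-h .
\]
Thus $B(x)\le\bE_x[e^{-qT_b^+};A_\eps]$. The lower bound follows from \eqref{Bx}
and Lemma \ref{L:basic} on letting $\eps\downarrow0$.

\medskip
\emph{The upper bound.} Fix $0<h<b-x$ and again write $T=T_h^+$. We first show
that
\begin{equation}\label{super}
\bE\big[e^{-qT+\vartheta(y)X_T};\,T<\varsigma_y\big]\le1,\qquad y>0 .
\end{equation}
This is clear if $\vartheta(y)=0$. If $0<\theta<\vartheta(y)$, the strong Markov
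property gives, for every $n$,
\[
\bE\big[e^{-qT+\theta X_T};\,T<\varsigma_y\big]^n
=\bE\big[e^{-qt_n+\theta X_{t_n}};\,t_n<\varsigma_y\big]
\le1+\int_0^\infty\theta e^{\theta z}G_y(z)\,dz ,
\]
where we used that $X_{t_n}>z$ implies $T_z^+\le t_n$. The right-hand side is
finite by \eqref{theta} and does not depend on $n$. So the expectation on the
left is at most $1$, and \eqref{super} follows as $\theta\uparrow\vartheta(y)$.

Now let
\[
H(s)=\exp\left\{-\int_{s\wedge(b-h)}^{b-h}\vartheta(\bar\gamma(r+h))\,dr\right\},
\qquad s\ge x .
\]
As $\vartheta$ is non-increasing,
$H(s+z)\le H(s)e^{\vartheta(\bar\gamma(s+h))z}$ for $z\ge0$. Under $\bP_x$, let
$M$ be the first $k$ for which $t_k=\infty$ or $X_{t_k}>b-h$, and put
\[
F_k=\{Y_t\le\bar\gamma(X_{t_j}+h)\text{ for all }j<k
\text{ and }t\in[t_j,t_{j+1})\}.
\]
By \eqref{super}, the sequence $e^{-qt_k}H(X_{t_k})\ind_{F_k}$ is a
supermartingale. We have $t_M\le T_b^+$, and $\{\tau_a^+<\tau_0^-\}\subset F_M$ by
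\eqref{U} and \eqref{skeleton}. Since $H(X_{t_M})=1$ when $t_M<\infty$,
\[
\phi_\gamma\le\bE_x[e^{-qt_M};F_M]\le H(x)
=\exp\left\{-\int_{x+h}^b\vartheta(\bar\gamma(r))\,dr\right\}.
\]
Let $h\downarrow0$ and substitute $y=\bar\gamma(r)$.

\medskip
\emph{Sharpness.} For (i), take a partition $x=y_0<\dots<y_n=a$ and put
$z_j=(y_j-y_{j-1})/(1-\gamma)$. Run $X$ in $n$ stages, the $j$th ending when the
gain in that stage first exceeds $z_j$. Stage $j$ begins with $Y=0$ and
$\bar\gamma(S)\ge y_{j-1}$, so ruin is avoided during that stage if
$Y\le y_{j-1}$. Also $T_b^+$ occurs no later than the end of stage $n$. Hence
$\phi_\gamma\ge\prod_jG_{y_{j-1}}(z_j)$, and
\[
\liminf_{\gamma\uparrow1}(1-\gamma)\log\phi_\gamma
\ge-\sum_{j=1}^n\vartheta(y_{j-1})(y_j-y_{j-1}).
\]
Refining the partition and using the upper bound proves (i).

For (ii), choose a constant rate with $1<c<2$ and $c+\kappa<2$, and choose $h$
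with $a-x<h<c(a-x)$. Let $X$ be compound Poisson with jumps $h$ and $-2a$, each
at rate $1$. Then $w=1/(2+q)$ on $[x,a]$, so the proposed bound equals
$w(x)^{\kappa+c}$ by \eqref{total}. The taxed process exits upwards exactly when
the first two jumps are upward. Thus $\phi_\gamma=w(x)^2<w(x)^{\kappa+c}$.
\end{proof}

To prove Theorem \ref{T:lc} we shall pay the tax in advance, in small instalments
at well-chosen levels, and estimate the effect of each instalment. This needs
three lemmas. The first describes the overshoot at the moment of a payment.

\begin{lemma}\label{L:overshoot}
Assume the hypothesis of Theorem \ref{T:lc}. Let $l>x$, let $T=T_l^+$, and let
$\zeta$ be a stopping time with values in $(0,\infty]$. Define
\[
\alpha(dz)=\bE_x\big[e^{-qT};\,T\le\zeta,\ X_T-l\in dz\big],\qquad z\ge0 .
\]
Then $\bar\alpha(z)=\alpha(z,\infty)$ is positive and log-convex on $(0,\infty)$.
Furthermore $\cW(x)=w(x)$.
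\end{lemma}

\begin{proof}
For $z>0$, the event $\{T<\infty,\,T\le\zeta,\,X_T>l+z\}$ occurs exactly when $X$
jumps above $l+z$ at some time $t\le T\wedge\zeta$. By the compensation formula,
\[
\bar\alpha(z)=\bE_x\int_0^{T\wedge\zeta}e^{-qt}\,\overline\Pi(l-X_t+z)\,dt .
\]
This is positive, and a mixture of log-convex functions is log-convex by
H\"older's inequality. In particular $\alpha$ has no atoms in $(0,\infty)$.

For the last claim we must show that $w(x+)=w(x)$. Let
$R=\lim_{\eta\downarrow0}T^+_{a-\eta}\le T_a^+$. By quasi-left continuity,
$X_R\ge a$ on $\{R<\infty\}$. If $0$ is regular for $(0,\infty)$, this gives
$R=T_a^+$. Otherwise $S$ is a step process, so on $\{R<\infty\}$ we have
$R=T^+_{a-\eta}$ for some rational $\eta\in(0,a-x)$. The absence of atoms then
gives $X_R>a$ almost surely, and again $R=T_a^+$. Now
\[
w(x+\eta)=\bE_x\big[e^{-qT^+_{a-\eta}};\,X_t\ge-\eta
\text{ for all }t<T^+_{a-\eta}\big].
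\]
If the event here occurs for arbitrarily small $\eta$, then $X\ge0$ on
$[0,T_a^+)$. In that case $T_a^+<\infty$ almost surely, as $X$ cannot remain in
$[0,a]$ forever. The reverse Fatou lemma gives $w(x+)\le w(x)$.
\end{proof}

The second lemma bounds the cost of one instalment. Its hypothesis compares $u$
with an exponential at the origin only, so $u$ may be very steep elsewhere.

\begin{lemma}\label{L:shift}
Let $\alpha$ be a finite measure on $[0,\infty)$ whose tail $\bar\alpha$ is
positive and log-convex on $(0,\infty)$. Let $\theta,\delta,A>0$, and let $u$ be a
non-decreasing function on $[-\delta,\infty)$ such that
\[
u(z)\ge e^{\theta z}\quad(-\delta\le z\le0),\qquad
u(z)\le e^{\theta(z\wedge A)}\quad(z\ge0).
\]
Then
\[
\int u(z-\delta)\,\alpha(dz)\ge e^{-\theta\delta}\int u(z)\,\alpha(dz)
+(1-e^{-\theta\delta})\,\bar\alpha(A+\delta).
\]
\end{lemma}

\begin{proof}
Write $L(f)=\int[f(z-\delta)-e^{-\theta\delta}f(z)]\,\alpha(dz)$. Lowering $u$ on
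$[-\delta,0)$ can only lower $L(u)$, so we may suppose that $u(z)=e^{\theta z}$
there. Since $u(0)=1$, we then have
\[
u=u_0+\int_1^\infty\ind_{\{u>v\}}\,dv,\qquad u_0(z)=e^{\theta(z\wedge0)} .
\]
For $v>1$ the set $\{u>v\}$ is a half-line with endpoint
$z(v)\ge\theta^{-1}\log v$, or else it is empty, in which case we set
$z(v)=\infty$. It is empty for $v\ge e^{\theta A}$. As $\alpha$ has no atoms in
$(0,\infty)$,
\[
L(u)=L(u_0)+\int_1^{e^{\theta A}}k(z(v))\,dv,\qquad
k(z)=\bar\alpha(z+\delta)-e^{-\theta\delta}\bar\alpha(z),\quad k(\infty)=0 .
\]
By log-convexity, $\bar\alpha(z+\delta)/\bar\alpha(z)$ is non-decreasing. Hence so
is
\[
k(z)\wedge0=-\bar\alpha(z)
\left(e^{-\theta\delta}-\frac{\bar\alpha(z+\delta)}{\bar\alpha(z)}\right)^{+}.
\]
Therefore $k(z(v))\ge k(\theta^{-1}\log v)\wedge0$, and there is
$z_0\in[0,\infty]$ with $k<0$ on $(0,z_0)$ and $k\ge0$ on $(z_0,\infty)$. Put
$z_1=z_0\wedge A$ and $u_1(z)=e^{\theta(z\wedge z_1)}$. Then
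\[
L(u)\ge L(u_0)+\int_1^{e^{\theta z_1}}k(\theta^{-1}\log v)\,dv=L(u_1).
\]
Finally, $u_1(z-\delta)-e^{-\theta\delta}u_1(z)$ is non-negative for all $z\ge0$,
and is at least $1-e^{-\theta\delta}$ for $z>A+\delta$.
\end{proof}

The third lemma supplies levels at which Lemma \ref{L:shift} applies to $w$.

\begin{lemma}\label{L:level}
Let $x<y\le a$ and $\theta>\lambda(y)$. There exist $p\in(x,y)$ and $\delta_0>0$
such that
\[
w(p+z)\ge w(p)e^{\theta z}\quad(-\delta_0\le z\le0),\qquad
w(p+z)\le w(p)e^{\theta(z\wedge(a-p))}\quad(z\ge0).
\]
\end{lemma}

\begin{proof}
For $r\ge x$ put
\[
f(r)=\log w(r)-\theta r,\qquad f^*(r)=\sup_{r'\ge r}f(r'),\qquad
g(r)=\log\cW(r)-\theta r .
\]
The function $f^*$ is finite and non-increasing. As $w$ is non-decreasing,
$f^*(r+h)\ge f^*(r)-\theta h$ for $h>0$, so $f^*$ is Lipschitz. The affine
function $r\mapsto f^*(x)+\theta r$ lies above $\log w$, hence above $\log\cW$.
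Thus $f^*(x)\ge\sup g$. The concave function $g$ has negative left derivative at
$y$, so
\[
f^*(x)\ge\sup g>g(y)=\sup_{r\ge y}g(r)\ge f^*(y).
\]
Since $f$ is differentiable almost everywhere, there is therefore $p\in(x,y)$ at
which $f$ and $f^*$ are both differentiable and $(f^*)'(p)<0$.

If $f(p)<f^*(p)$, continuity of $f$ at $p$ would make $f^*$ constant just to the
right of $p$. Hence $f(p)=f^*(p)$, which says that $w(p+z)\le w(p)e^{\theta z}$
for $z\ge0$. As $w$ is constant on $(a,\infty)$, we may replace $z$ by
$z\wedge(a-p)$ in the exponent. Moreover $f^*-f\ge0$ vanishes at $p$, so
$f'(p)=(f^*)'(p)<0$. Thus $f\ge f(p)$ just to the left of $p$, which is the first
inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lc}]
The tax paid when the supremum of $U$ stands at $y$ is
\[
\Gamma(y)=\bar\gamma^{-1}(y)-y=\int_x^y(c(r)-1)\,dr .
\]
Put $\Delta=\Gamma(a)=b-a$ and $J=\int_x^a\lambda\,d\Gamma$. By \eqref{total} and
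Lemma \ref{L:overshoot}, the right-hand side of \eqref{lc} equals $w(x)e^{-J}$,
which is $w(x)^{1/(1-\gamma)}$ for a constant rate. Now $\Delta=0$ if and only if
$\gamma=0$ almost everywhere on $[x,b]$, and then both sides of \eqref{lc} equal
$w(x)$. We assume that $\Delta>0$ and prove that $\phi_\gamma>w(x)e^{-J}$.

\medskip
\emph{Step 1: the instalments.} Put $h=\min(\Delta,x)/4$, and let $n$ be even and
so large that $\eps=\Delta/n\le h$. Let $y_j$ be the smallest $y\ge x$ with
$\Gamma(y)=j\eps$, so that $x=y_0<y_1<\dots<y_n\le a$. Divide $\Delta$ into $n$
portions of size $\eps$. For the $j$th portion, apply Lemma \ref{L:level} with
$y=y_j$ and $\theta=\lambda(y_j)+\eps$. Split that portion into finitely many
positive instalments of size at most $\delta_0$, each of which inherits the level
$p$ and the number $\theta$.

List all the instalments in order of non-decreasing level, and denote their
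sizes, levels and numbers by $\delta_k$, $p_k$ and $\theta_k$, $1\le k\le N$.
Since $\lambda$ is non-increasing,
\begin{equation}\label{cost}
\sum_{k=1}^N\theta_k\delta_k=\eps\sum_{j=1}^n(\lambda(y_j)+\eps)\le J+\eps\Delta .
\end{equation}
Set $d_0=0$, $d_k=\delta_1+\dots+\delta_k$ and $b_k=p_k+d_{k-1}$. Then
$d_N=\Delta$ and $x<b_1<\dots<b_N<b$. The $k$th instalment is paid at time
$R_k=T^+_{b_k}$. For $0\le k\le N$ define
\[
X^k_t=X_t-\sum_{i\le k}\delta_i\ind_{\{R_i\le t\}},\qquad
V_k=\bE_x\big[e^{-qT^+_{a+d_k}};\,X^k_t\ge0\text{ for all }t<T^+_{a+d_k}\big].
\]
In particular $V_0=w(x)$.

\medskip
\emph{Step 2: comparison with $U$.} We claim that $U_t\ge X^N_t-\eps$ for
$t<T_b^+$. Suppose that exactly $k$ instalments have been paid by time $t$, and
let $y=\bar\gamma(S_t)\le a$. Then $S_t=y+\Gamma(y)$, $U_t=X_t-\Gamma(y)$ and
$X^N_t=X_t-d_k$. So the claim is that $\Gamma(y)\le d_k+\eps$.

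This is clear if $k=N$. If $k<N$, then $S_t\le b_{k+1}=p_{k+1}+d_k$, which gives
$\Gamma(y)\le d_k$ when $y\ge p_{k+1}$. When $y<p_{k+1}$, every portion with
$y_j\le y$ has level below $p_{k+1}$ and so has been paid in full. There are
$\lfloor\Gamma(y)/\eps\rfloor$ such portions, and the claim follows. As
$a+d_N=b$, we conclude that
\begin{equation}\label{compare}
\bE_x[e^{-qT_b^+};A_\eps]\ge V_N .
\end{equation}

\medskip
\emph{Step 3: the cost of one instalment.} Let $\zeta=\inf\{t\ge0:X^N_t<0\}$, and
let $\alpha_k$ be the measure of Lemma \ref{L:overshoot} for this $\zeta$ and
$l=b_k$. Before $R_k$ the processes $X^{k-1}$, $X^k$ and $X^N$ coincide. From
$R_k$ onwards, $X^{k-1}=X-d_{k-1}$ and $X^k=X-d_k$. Also
$R_k\le T^+_{a+d_{k-1}}$. The strong Markov property at $R_k$ therefore gives
\[
V_{k-1}=\int w(p_k+z)\,\alpha_k(dz),\qquad
V_k=\int w(p_k+z-\delta_k)\,\alpha_k(dz).
\]
Apply Lemma \ref{L:shift} with $u=w(p_k+\cdot)/w(p_k)$ and $A=a-p_k$, and put
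\[
\eta_k=w(p_k)\,\bar\alpha_k(a-p_k+\delta_k)\in[0,1].
\]
Using $V_{k-1}\le1$ and then the convexity of the exponential, we find
\[
V_k\ge e^{-\theta_k\delta_k}V_{k-1}+(1-e^{-\theta_k\delta_k})\eta_k
\ge V_{k-1}\big[(1-\eta_k)e^{-\theta_k\delta_k}+\eta_k\big]
\ge V_{k-1}e^{-(1-\eta_k)\theta_k\delta_k}.
\]
Together with \eqref{cost} and \eqref{compare}, this gives
\begin{equation}\label{almost}
\bE_x[e^{-qT_b^+};A_\eps]\ge
w(x)\exp\left\{-J-\eps\Delta+\sum_{k=1}^N\eta_k\theta_k\delta_k\right\}.
\end{equation}
Discarding the sum and letting $n\to\infty$ proves \eqref{lc}.

\medskip
\emph{Step 4: strict inequality.} Let $T=T^+_{x+h}$ and
\[
E=\{T<T^-_{x-h},\ X_T>b\},\qquad\eta=\bE_x[e^{-qT};E].
\]
Then $\eta>0$ by Lemma \ref{L:overshoot}. On $E$ we have $U\ge x-2h>0$ before $T$,
so $\phi_\gamma\ge\eta>0$. This settles the case $J=\infty$.

Suppose $J<\infty$. The instalments with $d_{k-1}<h$ have total size at most
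$h+\eps$. Any other instalment has $x+h<b_k<b$, so that $R_k=T$ on $E$. Hence on
$E$ we have $X^N\ge x-2h-\eps>0$ before $T$, and so $T\le\zeta$. Since
$b-b_k\ge a-p_k+\delta_k$, it follows that
\[
\eta_k\ge w(x)\eta\qquad\text{whenever }d_{k-1}\ge h .
\]

The point $y_{n/2}<a$ does not depend on $n$, and $\lambda_0=\lambda(y_{n/2})$ is
positive. For otherwise the first point $y^*$ at which $\cW=1$ would satisfy
$y^*<a$. Either $y^*=x$ or $\log\cW$ is not affine around $y^*$, so $y^*\in\cC$.
Then $w(y^*+)=1$, contrary to Lemma \ref{L:basic}.

The instalments of the first $n/2$ portions have total size $\Delta/2$, and each
has $\theta_k\ge\lambda_0$. Removing those with $d_{k-1}<h$ leaves a total of at
least $\Delta/4-\eps$. So the sum in \eqref{almost} is at least
$w(x)\eta\lambda_0(\Delta/4-\eps)$. Letting $n\to\infty$ gives
$\phi_\gamma>w(x)e^{-J}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:power}]
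The bound $\phi_\gamma\le w(x)$ holds because $U\le X$ and $T_a^+\le T_b^+$. The
lower bound in \eqref{power} follows from \eqref{finite} by integrating against
$qe^{-qt}dt$ if $q>0$, and by letting $t\to\infty$ if $q=0$. To prove
\eqref{finite}, note that the definition of $m$ gives
\begin{equation}\label{slope}
\bar\gamma(s)\ge x+\frac{s-x}{m}\quad(x\le s\le b),\qquad
\text{and so}\qquad b\le x+m(a-x).
\end{equation}

\emph{The coupling.} Take independent processes $X^{(1)},\dots,X^{(m)}$ with law
$\bP_x$, and let $\xi_i$ be the value of $\xi$ for $X^{(i)}$. Put
$\eps=(a-x)/n$. Let $s_{i,0}=0$, and for $1\le k\le n$ let $s_{i,k}$ be the first
passage time of $X^{(i)}$ above $x+k\eps$. By \emph{piece} $(i,k)$ we mean the
increment process of $X^{(i)}$ over $[s_{i,k-1},s_{i,k}]$; it may have length
zero. Starting from $x$, join the pieces in the order
\[
(1,1),\dots,(m,1),\ (1,2),\dots,(m,2),\ \dots,\ (1,n),\dots,(m,n),
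\]
and then continue with the remaining increments of $X^{(m)}$. A piece of infinite
length is followed forever.

By independence and the strong Markov property, each piece is distributed, given
its predecessors, as the L\'evy process started at $0$ and stopped on first
exceeding a level determined by those predecessors. The continuation is an
independent copy of the L\'evy process. Cutting a single path by the same rule
produces pieces with the same conditional laws. The joined process therefore has
law $\bP_x$. We call it $X$, and define $S$, $Y$ and $U$ from it.

Suppose that $\Sigma=\xi_1+\dots+\xi_m<\infty$. Then $\Sigma$ is the total length
of the pieces. At time $\Sigma$ each of the first $m-1$ copies has contributed at
least $a-x$, and the last is making its first passage above $a$. Hence
$T_b^+\le\Sigma$ by \eqref{slope}.

Every piece ends at its own supremum, so $Y=0$ at each junction. During piece
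$(i,k)$, therefore, $Y$ equals the distance of $X^{(i)}$ below its supremum. This
is at most $x+k\eps$, because $0\le X^{(i)}\le x+k\eps$ before $s_{i,k}$. On the
other hand, every copy has by then contributed at least $(k-1)\eps$, so
$S\ge x+m(k-1)\eps$. If $t<T_b^+$ lies in this piece, \eqref{U} and \eqref{slope}
give
\[
U_t\ge x+(k-1)\eps-(x+k\eps)=-\eps .
\]
We have shown that $\bP(\Sigma\le t)\le\bP_x(T_b^+\le t,\,A_\eps)$ for all
$t\ge0$. Letting $n\to\infty$ and using Lemma \ref{L:basic} proves
\eqref{finite}.

\medskip
\emph{Optimality.} If $X$ is compound Poisson with jumps $b$ and $-2a$, the first
jump decides both exit problems. Then $\phi_\gamma=w(x)\in(0,1)$, so the exponent
$1$ cannot be raised.

Now let $m\ge1$ be any integer with $m-1<1/(1-\gamma^*)$; if $\gamma^*=1$, every
$m$ qualifies. Let $0<\kappa<m$. It suffices to find $X$ with
$\phi_\gamma<w(x)^\kappa$. Since
\[
\frac1{1-\gamma^*}=\sup_{x<s\le b}\frac{s-x}{\bar\gamma(s)-x},
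\]
there is $s\in(x,b]$ for which $y=\bar\gamma(s)$ satisfies $(m-1)(y-x)<s-x$.
Choose $h>y-x$ with $(m-1)h<s-x$. Let $X$ be compound Poisson with rate $r$, each
jump being $-y$ with probability $\pi$ and $h$ with probability $1-\pi$.

If the first downward jump follows $j\le m-1$ upward ones, then at that moment
$S=x+jh<s\le b$, and $U$ jumps to $\bar\gamma(x+jh)-y<0$. Hence
\[
\phi_\gamma\le(1-\pi)^m .
\]
Fix an integer $n$ with $nh>a$. If the first jump is upward and at most one of
the next $n+1$ is downward, then $X$ exceeds $a$ while staying positive, because
$x+h-y>0$. As $r\to\infty$ the discounting over these $n+2$ jumps disappears, so
\[
\liminf_{r\to\infty}w(x)\ge(1-\pi)\big(1-(n+1)^2\pi^2\big).
\]
As $\pi\downarrow0$, the $\kappa$th power of the right-hand side is
$1-\kappa\pi+O(\pi^2)$, while $(1-\pi)^m=1-m\pi+O(\pi^2)$. Taking $\pi$ small and
then $r$ large gives $\phi_\gamma<w(x)^\kappa$.
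\end{proof}

\end{document}
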